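\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The isomorphism problem for the semigroup of conjugacy classes of left ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
M\c{e}cel and Okni\'nski [2] proved that a finite-dimensional algebra with radical square zero is determined by the semigroup of conjugacy classes of its left ideals, provided that this semigroup is finite. They left open whether the assumption on the radical is needed. We show that it can be weakened to radical cube zero, and that the statement is false for algebras in which the fourth power of the radical vanishes. We also settle the problem for representation-finite algebras and for algebras with acyclic quiver. All algebras are finite-dimensional, with identity, over an algebraically closed field $k$, and all modules are left modules.

We begin with the definitions.

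Left ideals $L$ and $L'$ of an algebra $A$ are {\it conjugate} if $L'=Lu$ for a unit $u$. The conjugacy classes form a semigroup $C(A)$ with the product $[L][L']=[LL']$ (see [1]). It is finite for every representation-finite algebra, but also for many algebras of infinite type [1--3]. We say that $A$ is {\it determined by} $C(A)$ if $C(B)\simeq C(A)$ implies $B\simeq A$ for every algebra $B$.

A basis of an algebra is {\it multiplicative} if the product of any two of its elements is zero or again an element of the basis. The letter $J$ denotes the radical of the algebra under consideration.

\medskip
{\bf Theorem.} 1) {\it Let $C(A)$ be finite, and let one of the following conditions hold:}

a) $J^3=0$;

b) {\it the quiver of $A$ has no oriented cycles;}

c) {\it $A$ is representation-finite and ${\rm char}\,k\ne2$.}

\noindent
{\it Then $A$ is determined by $C(A)$, and its basic algebra has a multiplicative basis.}

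2) {\it If ${\rm char}\,k$ is $2$ or $3$, then there are nonisomorphic algebras $A$ and $B$ for which $C(A)$ and $C(B)$ are finite and isomorphic. In characteristic $2$ they can be chosen representation-finite, of dimension $10$, and with $J^4=0$.}

\medskip
Thus the answer to the general problem is negative. Neither the exponent in a) nor the restriction on the characteristic in c) can be relaxed. We do not know whether counterexamples exist in characteristic $0$ or in characteristic at least~$5$.

In case c) the multiplicative basis is that of Bautista, Gabriel, Roiter and Salmer\'on [4], whose ray categories we use throughout. In case a) we rescale a basis after excluding integral weight functions, a technique of Roiter and Sergeichuk [6]. The algebras in 2) are known. In characteristic $2$ they are Riedtmann's nonstandard algebra and its standard form [8], and in characteristic $3$ they occur in the work of Bia{\l}kowski and Skowro\'nski [9]. What is new in 2) is the assertion about their semigroups.

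\bigskip
{\bf 1. Recovery of an algebra from its semigroup.}

In Sections 1 and 2, $C(A)$ is finite and $\Lambda$ is the basic algebra of $A$. Let $e_x$ be the primitive idempotents corresponding to the vertices of its quiver, and put $\Lambda_{yx}=e_y\Lambda e_x$. An arrow $x\to y$ is represented by an element of $\Lambda_{yx}$. We have
$$
A\simeq {\rm End}_\Lambda(P)^{\rm op},\qquad P=\bigoplus_x(\Lambda e_x)^{n_x},\quad n_x\ge1 .
$$

Under the Morita equivalence, left ideals of $A$ correspond to submodules $L\subset P$, and conjugacy classes correspond to orbits of ${\rm Aut}\,P$. By the uniqueness of projective covers and the Krull--Schmidt theorem, $L$ and $L'$ lie in one orbit if and only if $P/L\simeq P/L'$. Hence $\Lambda$ satisfies the following condition:

\smallskip
(F) there are only finitely many isomorphism classes of cyclic $\Lambda$-modules, that is, of modules whose top has no repeated simple summand.

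\smallskip
The two-sided ideals of $A$ correspond to the submodules $IP$, where $I$ is an ideal of $\Lambda$, and this correspondence preserves products. The ideal generated by the left ideal $L$ corresponds to the least $I$ such that $L\subset IP$. Let $c(I)$ be the number of conjugacy classes of left ideals that give $I$ in this way.

A two-sided ideal is conjugate only to itself, so $\Lambda$ has finitely many ideals. A subbimodule $U\subset\Lambda_{yx}$ is recovered from the ideal $\Lambda U\Lambda$ as $e_y(\Lambda U\Lambda)e_x$. Since $k$ is infinite, the layers of the radical series of each bimodule $\Lambda_{yx}$ have dimension at most $1$. Consequently $\Lambda$ is distributive: each $\Lambda_{yx}$ is uniserial as a bimodule, and also over one of the rings $\Lambda_{xx}$, $\Lambda_{yy}$ (Jans and Kupisch; see [7], Proposition 1).

The {\it ray category} $\vec\Lambda$ has the vertices as objects and the subbimodules of $\Lambda_{yx}$ as morphisms from $x$ to $y$. Let $r_y$ be the radical of $\Lambda_{yy}$. For $V\subset\Lambda_{yx}$ and $U\subset\Lambda_{zy}$, the composition is
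\begin{equation}\label{ray}
U\circ V=UV\ \mbox{ if }\ UV\ne Ur_yV,\qquad U\circ V=0\ \mbox{ otherwise.}
\end{equation}
This agrees with the definition in [4] and [5]. There a ray is the set of generators of a subbimodule, and the composition of two rays is the ray containing all products of their elements if there is such a ray, and zero if there is none. Indeed, let $u$ and $v$ generate $U$ and $V$. If $UV\ne Ur_yV$, then $u\gamma v$ generates $UV$ for each unit $\gamma\in\Lambda_{yy}$. If $UV=Ur_yV\ne0$, then $u\gamma v$ generates $UV$ for some units $\gamma$ and fails to do so for others.

A {\it standard basis} of $\Lambda$ consists of one generator of each nonzero subbimodule of each $\Lambda_{yx}$, including all $e_x$. We require that the product of the chosen generators of $U$ and $V$ be the chosen generator of $U\circ V$, and be zero if $U\circ V=0$. Such a basis is multiplicative. It exists if and only if $\Lambda$ is isomorphic to the linearization $k(\vec\Lambda)$.

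\medskip
{\bf Proposition 1.} {\it Let $C(B)\simeq C(A)$, and let $\Lambda'$ be the basic algebra of $B$. Then $\Lambda$ and $\Lambda'$ have isomorphic monoids of ideals and isomorphic ray categories. If both have standard bases, then $A\simeq B$.}

\medskip
The proof rests on two lemmas.

\medskip
{\bf Lemma 1.} {\it An isomorphism $C(A)\to C(B)$ induces an isomorphism $\theta$ between the monoids of ideals of $\Lambda$ and $\Lambda'$ that preserves the numbers $c(I)$. It also induces an isomorphism $\vec\Lambda\to\vec{\Lambda'}$, which sends each $e_yIe_x$ to the corresponding component of $\theta(I)$.}

{\bf Proof.} The map $[L]\mapsto LA$ is a homomorphism of $C(A)$ onto the monoid of ideals. Since $LL'=(LA)L'$, two classes $\xi$ and $\eta$ have the same image if and only if $\xi\zeta=\eta\zeta$ for all $\zeta\in C(A)$; for the converse implication take $\zeta=[A]$. Hence the semigroup determines the monoid ${\cal I}$ of ideals of $\Lambda$, together with the cardinalities $c(I)$ of the fibres.

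For idempotent ideals, $I\subset I'$ is equivalent to $II'=I$. Each nonzero idempotent ideal contains some $e_x$. So the ideals $I_x=\Lambda e_x\Lambda$ are distinguished in ${\cal I}$ as the minimal nonzero idempotents.

The map $U\mapsto\Lambda U\Lambda$ is a bijection of the set of subbimodules of $\Lambda_{yx}$ onto $I_y{\cal I}I_x$. It sends the product $UV$ of composable subbimodules to the product of the ideals, and it sends $e_yIe_x$ to $I_yII_x$. Finally, $UV\ne Ur_yV$ if and only if $UV\ne UWV$ for every subbimodule $W\ne\Lambda_{yy}$ of $\Lambda_{yy}$. Therefore the composition (\ref{ray}) is expressed in terms of ${\cal I}$. This proves Lemma 1.

\medskip
{\bf Lemma 2.} {\it For a fixed $\Lambda$, the numbers $c(I)$ determine the multiplicities $n_x$.}

{\bf Proof.} Let $m(x)$ be the least dimension of an ideal $I$ with $Ie_x\ne0$, and let $I$ attain it. By minimality, $I=Ie_x\Lambda$. If $y\ne x$ and $Ie_y\ne0$, then $Ie_y\subset IJ\ne I$, whence $m(y)<m(x)$.

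Suppose that two different families $(n_x)$ and $(n'_x)$ give the same numbers $c$. Choose $x$ with $n_x\ne n'_x$ and with $m(x)$ as small as possible, say $n_x<n'_x$. Take $I$ as above, and put
$$
P_I=\bigoplus_{Ie_y\ne0}(\Lambda e_y)^{n_y},\qquad
P'_I=\bigoplus_{Ie_y\ne0}(\Lambda e_y)^{n'_y}=P_I\oplus(\Lambda e_x)^{n'_x-n_x}.
$$
The submodules counted by $c(I)$ lie in $P_I$. By the Krull--Schmidt theorem, two of them are conjugate if and only if they give isomorphic quotients of $P_I$. The same holds for $P'_I$. Hence $L\mapsto L\oplus0$ is injective on the classes in question. It misses the class of $IP'_I$, because $\dim IP'_I>\dim IP_I$. So the two values of $c(I)$ differ, a contradiction.

\medskip
{\bf Proof of Proposition 1.} The first assertion is contained in Lemma 1. If both algebras have standard bases, then the isomorphism of ray categories extends linearly to an isomorphism $\Lambda\to\Lambda'$. Every ideal $I$ is the direct sum of its components $e_yIe_x$, so this isomorphism maps $I$ onto $\theta(I)$. Identify $\Lambda$ with $\Lambda'$ in this way. Then $A$ and $B$ have the same numbers $c(I)$. By Lemma 2 they have the same multiplicities, and $A\simeq B$.

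\bigskip
{\bf 2. Construction of a standard basis.}

In this section we prove the following proposition and deduce part 1) of the theorem.

\medskip
{\bf Proposition 2.} {\it If $J^3=0$, or if the quiver of $\Lambda$ has no oriented cycles, then $\Lambda$ has a standard basis.}

\medskip
The bimodules $\Lambda_{yx}$ are uniserial, so the quiver has no multiple arrows. Choose a representative $a_{yx}\in\Lambda_{yx}$ of each arrow $x\to y$. Let $\Gamma$ be the separated graph of the quiver: it has two vertices $x^-$ and $x^+$ for each $x$, and an edge joining $x^-$ to $y^+$ for each arrow $x\to y$.

\medskip
{\bf Lemma 3.} {\it The graph $\Gamma$ is a forest.}

{\bf Proof.} Let $x_1^-,y_1^+,\dots,x_m^-,y_m^+$ be a cycle. For $t\in k^*$, define a $\Lambda/J^2$-module with basis $u_i$ (at $x_i$) and $v_i$ (at $y_i$) by
$$
a_{y_ix_i}u_i=v_i,\qquad a_{y_ix_{i+1}}u_{i+1}=v_i\quad(i<m),\qquad a_{y_mx_1}u_1=tv_m,
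$$
all other products of arrows with basis vectors being zero. The $x_i$ are distinct, so this module is cyclic. The $y_i$ are distinct as well, so an isomorphism between two such modules is diagonal on the top and on the radical, and therefore preserves $t$. This contradicts (F).

\medskip
Assume now that $J^3=0$. Each nonzero space $e_zJ^2e_x$ is annihilated by $J$ on both sides and hence is one-dimensional. Let $s_{zx}$ span it. Denote by $T$ the set of triples $(x,y,z)$ for which there are arrows $x\to y\to z$ and
$$
a_{zy}a_{yx}=\gamma(x,y,z)\,s_{zx}\ne0 .
$$
A function $w:T\to\mathbb Z$, extended by zero to all other triples, is called a {\it weight function} if
\begin{equation}\label{w1}
\sum_yw(x,y,z)=0\qquad\mbox{for all }x,z,
\end{equation}
\begin{equation}\label{w2}
\sum_zw(x,y,z)+\sum_uw(u,x,y)=0\qquad\mbox{for all }x,y.
\end{equation}

{\bf Lemma 4.} {\it Every weight function is zero.}

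{\bf Proof.} Call a function on the edges of $\Gamma$ {\it balanced} if its values on the edges at each vertex add up to zero. On a forest every balanced function vanishes, as one sees by removing leaves one at a time.

Put $g(x,y)=\sum_zw(x,y,z)$. By (\ref{w1}), $\sum_yg(x,y)=0$. By (\ref{w2}) and (\ref{w1}),
$$
\sum_xg(x,y)=-\sum_u\sum_xw(u,x,y)=0 .
$$
Thus $g$ is balanced, and $g=0$ by Lemma 3.

Now fix $x$, and assign the number $w(x,y,z)$ to the edge joining $y^-$ to $z^+$. The sum at $y^-$ is $g(x,y)=0$, and the sum at $z^+$ is zero by (\ref{w1}). This function is also balanced, and so $w=0$.

\medskip
{\bf Proof of Proposition 2 for $J^3=0$.} Multiply $a_{yx}$ by $\lambda_{yx}\in k^*$ and $s_{zx}$ by $\mu_{zx}\in k^*$. Then $\gamma(x,y,z)$ is multiplied by $\lambda_{zy}\lambda_{yx}\mu_{zx}^{-1}$. These factors define a homomorphism from the torus of all pairs $(\lambda,\mu)$ to the torus $(k^*)^T$. The character of $(k^*)^T$ with exponents $w(x,y,z)$ is trivial on the image exactly when $w$ satisfies (\ref{w1}) and (\ref{w2}). By Lemma 4 the homomorphism is surjective. Hence we can make all $\gamma(x,y,z)$ equal to $1$.

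The elements $e_x$, $a_{yx}$, $s_{zx}$ now form a multiplicative basis, with one generator for each nonzero subbimodule. Since $a_{zy}r_ya_{yx}\subset J^3=0$, their products agree with (\ref{ray}). So this basis is standard.

\medskip
Assume next that the quiver has no oriented cycles. Then $\Lambda_{xx}=k$, $\dim\Lambda_{yx}\le1$ and $U\circ V=UV$. A standard basis is therefore the same as a multiplicative basis consisting of elements $b_{yx}\in\Lambda_{yx}$ with $b_{xx}=e_x$. We put $b_{yx}=0$ if $\Lambda_{yx}=0$. A module $R$ is {\it thin} if $\dim e_yR\le1$ for all $y$. Thin modules are cyclic.

\medskip
{\bf Lemma 5.} {\it Let $\Lambda$ have an acyclic quiver and a standard basis, and let it satisfy} (F). {\it Then every thin module $R$ has a basis of vectors $v_y\in e_yR$ such that each $b_{zy}v_y$ is $v_z$ or $0$.}

{\bf Proof.} Let $G(R)$ be the graph on the support of $R$ with an arrow $y\to z$ whenever $y\ne z$ and $b_{zy}e_yR\ne0$. Choose a source $y$ of this graph. Then $R'=\bigoplus_{z\ne y}e_zR$ is a submodule, and by induction it has a basis $\{v_z\}$ of the required kind. Take $0\ne v_y\in e_yR$, write $b_{zy}v_y=\beta_zv_z$ for $z\ne y$, and let $Z$ be the set of those $z$ for which $\beta_z\ne0$.

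If $z\in Z$ and $z\to w$ is an arrow of $G(R)$, then $b_{wz}b_{zy}v_y=\beta_zv_w\ne0$. Hence $b_{wz}b_{zy}=b_{wy}$, $w\in Z$ and $\beta_w=\beta_z$. So $\beta$ is constant on each connected component of the full subgraph on $Z$.

Suppose that two such components $K$ and $K'$ lie in one component of $G(R')$. For $t\in k^*$, replace $\beta_z$ by $t\beta_z$ for all $z\in K$. The only relations that could be affected are
$$
b_{wz}(b_{zy}v_y)=(b_{wz}b_{zy})v_y,\qquad z\ne y.
$$
If both sides are zero, they remain zero. Otherwise $z$ and $w$ lie in the same component of $Z$, and both sides are multiplied by the same factor. We thus obtain a module $R_t$. An isomorphism $R_t\to R_{t'}$ multiplies the basis vectors by scalars, and these scalars are constant on the components of $G(R')$. Comparing a vertex of $K$ with a vertex of $K'$, we get $t=t'$. This contradicts (F).

Hence each component of $G(R')$ contains at most one component of $Z$. Multiplying all basis vectors in each component of $G(R')$ by a suitable common scalar, we make all nonzero $\beta_z$ equal to $1$. This proves Lemma 5.

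\medskip
{\bf Proof of Proposition 2 for an acyclic quiver.} We use induction on the number of vertices. Let $x$ be a source. The algebra $\bar\Lambda=\Lambda/\Lambda e_x\Lambda$ has the components $\Lambda_{zy}$ with $y,z\ne x$, and $C(\bar\Lambda)$ is finite by (F). So it has a standard basis. Apply Lemma 5 to the thin $\bar\Lambda$-module $Je_x=\bigoplus_{y\ne x}\Lambda_{yx}$. Adjoining $e_x$ and the vectors $b_{yx}=v_y$ to the basis of $\bar\Lambda$, we get a standard basis of $\Lambda$.

\medskip
{\bf Proof of part 1) of the theorem.} Let $C(B)\simeq C(A)$, and let $\Lambda'$ be the basic algebra of $B$. Condition a) says that the product of any three nilpotent ideals is zero. Condition b) says that no cycle is formed by nonzero nonidentity morphisms of the ray category. By Proposition 1, each of these conditions passes from $\Lambda$ to $\Lambda'$. By Proposition 2, both algebras then have standard bases.

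In case c) we use the following result of [4], in the form of [5], Theorem 13.17: a distributive basic algebra $\Lambda$ is representation-finite if and only if $k(\vec\Lambda)$ is, and in that case $\Lambda\simeq k(\vec\Lambda)$ provided that ${\rm char}\,k\ne2$. Since $\vec\Lambda\simeq\vec{\Lambda'}$, both algebras again have standard bases.

In all three cases Proposition 1 gives $A\simeq B$.

\bigskip
{\bf 3. Nonisomorphic algebras with the same semigroup.}

Let $p={\rm char}\,k\in\{2,3\}$, and put $R=k[\rho]/(\rho^{p+2})$ and $\bar R=R/(\rho^2)$. For $d\in\{0,1\}$, define an algebra $\Lambda_d$ with two vertices $a$ and $b$ and with the components
$$
\Lambda_{aa}=R,\qquad\Lambda_{ba}=\sigma\bar R,\qquad\Lambda_{ab}=\bar R\tau,\qquad\Lambda_{bb}=k[\varepsilon]/(\varepsilon^2).
$$
The ring $R$ acts on $\sigma\bar R$ and $\bar R\tau$ in the evident way, $\varepsilon\sigma=0=\tau\varepsilon$, and
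$$
(f\tau)(\sigma g)=f\rho^pg,\qquad(\sigma g)(f\tau)=\ell_d(gf)\,\varepsilon\qquad(f,g\in\bar R),
$$
where $\ell_d$ is the linear form with $\ell_d(1)=d$ and $\ell_d(\rho)=1$. The multiplication is associative: since $p\ge2$, a product of three factors taken alternately from $\sigma\bar R$ and $\bar R\tau$ is zero in either bracketing, and the remaining cases are immediate.

Both algebras have the basis
$$
e_a,\ \rho,\ \dots,\ \rho^{p+1},\ \sigma,\ \sigma\rho,\ \tau,\ \rho\tau,\ e_b,\ \varepsilon ,
$$
and we identify them as vector spaces. They have the same radical $J$ and the same set of units. Let $x_\sigma$ and $x_\tau$ denote the coefficients of $\sigma$ and $\tau$ in $x$. The two multiplications are related by
\begin{equation}\label{diff}
x\cdot_1y=x\cdot_0y+x_\sigma y_\tau\,\varepsilon .
\end{equation}

The sum of the coefficients of $\rho^{p+1}$ and $\varepsilon$ is a linear form $\psi$ for which the bilinear form $\psi(xy)$ is nondegenerate. So $\Lambda_d$ is self-injective, and the socles of $\Lambda_de_a$ and $\Lambda_de_b$ are $k\rho^{p+1}$ and $k\varepsilon$.

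\medskip
{\bf Proposition 3.} {\it The algebras $\Lambda_0$ and $\Lambda_1$ are not isomorphic, but $C(\Lambda_0)$ and $C(\Lambda_1)$ are isomorphic and finite.}

\medskip
The three assertions are proved in Lemmas 6--8.

\medskip
{\bf Lemma 6.} $\Lambda_0\not\simeq\Lambda_1$.

{\bf Proof.} Let $\varphi:\Lambda_0\to\Lambda_1$ be an isomorphism. The rings $\Lambda_{aa}$ and $\Lambda_{bb}$ have different dimensions, so after an inner automorphism we may assume that $\varphi$ fixes $e_a$ and $e_b$. Then
$$
\varphi(\rho)=\alpha\rho(1+\rho h),\qquad\varphi(\sigma)=\sigma g,\qquad\varphi(\tau)=f\tau
$$
with $\alpha\in k^*$, $h\in R$ and $f,g\in\bar R$. Since ${\rm char}\,k=p$ and $\rho^{2p}=0$, we have $\varphi(\rho)^p=\alpha^p\rho^p$. The relation $\tau\sigma=\rho^p$ now gives $fg=\alpha^p$ in $\bar R$. Hence
$$
\varphi(\sigma\tau)=\ell_1(\alpha^p)\,\varepsilon=\alpha^p\varepsilon\ne0 .
$$
But $\sigma\tau=0$ in $\Lambda_0$, a contradiction.

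\medskip
{\bf Lemma 7.} $C(\Lambda_0)\simeq C(\Lambda_1)$.

{\bf Proof.} Write $\Lambda$ for either algebra. Call a left ideal {\it normal} if it has the form $\Lambda e\oplus N$, where $e\in\{0,e_a,e_b,1\}$ and $N$ is a left ideal contained in $J(1-e)$. Taking a projective cover of $\Lambda/L$, we see that each left ideal $L$ is conjugate to a normal one.

Since $\Lambda/N\simeq\Lambda e\oplus\Lambda(1-e)/N$, the normal ideals $\Lambda e\oplus N$ and $\Lambda e'\oplus N'$ are conjugate if and only if $e=e'$ and $N$ is conjugate to $N'$.

A product of normal left ideals is normal. Indeed, for $I=L\Lambda$ we have $L(\Lambda e\oplus N)=Ie\oplus IN$, and for each vertex $x$ the summand $Ie_x$ either equals $\Lambda e_x$ or lies in $Je_x$.

It is therefore enough to show that the normal left ideals, their products, and the conjugacy of left ideals contained in $J$ do not depend on $d$.

Let $L$ be a left ideal and $L'$ a normal left ideal. Suppose that $x_\sigma\ne0$ and $y_\tau\ne0$ for some $x\in L$ and $y\in L'$. We claim that $\varepsilon\in LL'$. By normality we may take $y\in J$. Then $\rho y\in\rho^2R+y_\tau\rho\tau$, and consequently
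$$
(e_bx)(\rho y)=x_\sigma y_\tau\,\varepsilon\in LL' .
$$

First apply this claim with $L=\Lambda$. By (\ref{diff}), a normal left ideal for one multiplication is a left ideal for the other. Now let $L$ and $L'$ be arbitrary normal left ideals. Either $x_\sigma y_\tau=0$ for all $x\in L$ and $y\in L'$, or $\varepsilon$ belongs to both $L\cdot_0L'$ and $L\cdot_1L'$. In either case (\ref{diff}) gives $L\cdot_0L'=L\cdot_1L'$.

Finally, put $u'=u+u_\tau\rho\tau$. The map $u\mapsto u'$ permutes the units. For $y\in J$ we have $y\cdot_0\rho\tau=y_\sigma\varepsilon$, and so $y\cdot_1u=y\cdot_0u'$ by (\ref{diff}). Hence a left ideal contained in $J$ has the same conjugates in both algebras. This proves Lemma 7.

\medskip
{\bf Lemma 8.} {\it The semigroup $C(\Lambda_0)$ is finite.}

{\bf Proof.} Put $\Lambda=\Lambda_0$. By the description of normal ideals, it suffices to consider left ideals $N\subset J$. We shall use right multiplication by the units $u+\kappa e_b$, where $u$ is a unit of $R$ and $\kappa\in k^*$. It multiplies $R$ and $\sigma\bar R$ by $u$, and it multiplies $\bar R\tau$ and $\Lambda_{bb}$ by $\kappa$. In particular, it takes any subspace of $\sigma\bar R$ to one of
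\begin{equation}\label{Y}
0,\qquad k\sigma\rho,\qquad\sigma\bar R,\qquad k\sigma
\end{equation}
for a suitable $u$, and the first three of these are stable under all $u$.

{\bf Case 1.} Let $\varepsilon\notin N$. Then $N\cap\Lambda e_b=0$, so $N$ is the graph of a homomorphism from a submodule of $\Lambda e_a$ to $\Lambda e_b$. As $\Lambda e_b$ is injective, this homomorphism is right multiplication by some $v\in\Lambda_{ab}$, and $N(1-v)\subset\Lambda e_a$. A submodule of $\Lambda e_a$ has the form $\rho^jR\oplus Y$ with $Y\subset\sigma\bar R$. By (\ref{Y}), there are finitely many classes.

{\bf Case 2.} Let $\rho^{p+1}\notin N$. In the same way, $N$ is conjugate to a submodule of $\Lambda e_b$. This module is uniserial, with the basis $e_b,\tau,\rho\tau,\varepsilon$. Again there are finitely many classes.

{\bf Case 3.} Let $\varepsilon,\rho^{p+1}\in N$. Then $N=X\oplus Y\oplus k\varepsilon$, where $X=e_aN$ and $Y\subset\sigma\bar R$. We may assume that $Y$ is one of the spaces (\ref{Y}). The space $X$ is an $R$-submodule of $\rho R\oplus\bar R\tau$. Write $X\cap R=\rho^jR$. The projection of $X$ to $\bar R\tau$ is generated by some $z\in\{0,\rho\tau,\tau\}$, and hence
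$$
X=\rho^jR+R(f+z),\qquad f\in\rho R,
$$
where only the class of $f$ modulo $\rho^jR$ matters.

If $Y\ne k\sigma$, then a suitable $u$ replaces $f$ by $0$ or by a power of $\rho$ without changing $Y$. This leaves finitely many possibilities.

Let $Y=k\sigma$. Since $\tau\sigma=\rho^p\in N$, we have $j\le p\le3$. Further, $\sigma f\in Y\cap k\sigma\rho=0$, because $\sigma z\in k\varepsilon\subset N$. Thus $f\in\rho^2R$, and we may take $f\in k\rho^2$. A suitable $\kappa$ replaces $f$ by $0$ or $\rho^2$ without changing $Y$. Once more there are finitely many possibilities, and Lemma 8 is proved.

\medskip
{\bf Proof of part 2) of the theorem.} By Proposition 3, we may take $A=\Lambda_0$ and $B=\Lambda_1$.

Let $p=2$. Then both algebras have dimension $10$. Assign the degrees $1$ to $\rho,\sigma,\tau$, the degrees $2$ to $\rho^2,\sigma\rho,\rho\tau$, and the degrees $3$ to $\rho^3,\varepsilon$. A nonzero product of two of these elements has degree at least the sum of their degrees, so $J^4=0$. The algebra $\Lambda_1$ is Riedtmann's nonstandard self-injective algebra of class $D_6$, and $\Lambda_0$ is its standard form. Both are representation-finite [8]. The proof of the theorem is complete.

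\end{document}
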